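\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hocolim}{\operatorname{hocolim}}

\begin{document}

\title{BRAID GROUPS, ACYCLIC SPACES AND THE HOMOLOGY OF MAPPING CLASS GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
B\"odigheimer and Tillmann proved that six families of embeddings of braid
groups into mapping class groups of orientable surfaces are trivial in stable
homology. We give an elementary proof that uses no operads, no loop spaces and
no computation of the homology of braid groups. It rests on two commutation
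relations which force a homomorphism out of a braid group to factor through an
acyclic space. We also give a short proof, in a larger range of degrees, of
their theorem on non-orientable surfaces.
\end{abstract}

\section{Introduction}

Write $\Gamma(\Sigma)$ for the mapping class group of a compact oriented surface
$\Sigma$ relative to its boundary, and $\Gamma_{g,s}$ when
$\Sigma=\Sigma_{g,s}$ has genus $g$ and $s$ boundary circles. Let $B_n$ be the
braid group, with standard generators $\sigma_1,\dots,\sigma_{n-1}$. Sending the
$\sigma_j$ to the Dehn twists along a chain of curves defines the geometric
embedding $\phi$ of $B_n$ in a mapping class group. Harer conjectured that
$\phi$ is trivial in stable mod $2$ homology. Following a suggestion of
F.~Cohen [C], this was proved, for all constant coefficients, by Song and
Tillmann [SoT] and again by Segal and Tillmann [SeT]. The main theorem of
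B\"odigheimer and Tillmann [BT, Theorem 5.1] says that $\phi$ and five
non-geometric embeddings vanish, in the stable range, in every reduced
generalised homology theory.

These proofs, and the later variants [JS], [So], [KS], share one plan. The
embedding is made compatible with an action of an $E_2$-operad, or with a
similar categorical structure, chosen to suit it. Group completion turns it into
a map of double loop spaces. The source is identified with $\Omega^2S^3$, the
free double loop space on a circle, and the circle dies in the target because
mapping class groups of large genus are perfect.

\medskip

Our first goal is to prove the theorem without this machinery. Suppose that a
homomorphism out of $B_n$ sends $\sigma_1$ into a perfect subgroup $P$ which
commutes with the distant generators and with one shifted copy of itself. We
show in section 3 that it then factors through an acyclic space. The reason is
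that the configuration space of a half-plane becomes contractible once two
points are allowed to collide on the boundary line, and $P$ supplies an acyclic
filling for each collision. For the embeddings, which are recalled in section 2,
the commutation relations only express that certain subsurfaces are disjoint.
The theorem follows in section 4, by one argument for all six maps. Beyond
standard algebraic topology we need only that mapping class groups of genus at
least $3$ are perfect and, in the last step, Harer stability.

Our second goal is the companion result [BT, Theorem 5.2] for non-orientable
surfaces, whose proof there compares two infinite loop space structures. In
section 5 we deduce it directly from the classical computations of the homology
of braid groups. We do not revisit the injectivity and non-geometricity results
of [BT], and the question raised there about $\phi$ in unstable homology is not
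settled here.

\medskip

The idea that the vanishing should come from perfectness alone goes back to [C]
and [SoT]. Killing a generator by letting points collide is close in spirit to
the spaces of polynomials with roots of bounded multiplicity [V], to
$E_n$-cell attachments [KM], and to configuration spaces with sinks [CL].
An acyclic group containing $B_\infty$ was built, in a different way, by
Greenberg and Sergiescu [GS]. We use no results from these last four papers.

\section{The embeddings}

Let $H$ be the closed upper half-plane, and call the real axis the {\it floor}.
A {\it cap} is the intersection of $H$ with an open round disk centred on the
floor. Assume $n\ge2$. Fix equally spaced points $\xi_0=\{z_1,\dots,z_n\}$ on a
horizontal line just above the floor, and small disks $d_j$ of equal radius
around them. Let $c$ be a cap containing $d_1,d_2$ whose closure misses the
other $d_j$. For $n\geq4$ let $c'$ be its translate around $d_3,d_4$. We arrange
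that $\bar c\cap\bar c'=\emptyset$, and let
$$
\tau=\sigma_2\sigma_1\sigma_3\sigma_2
$$
be the braid in which $c$ slides along the floor to $c'$, carrying $z_1,z_2$
with it, while $z_3,z_4$ pass above it in the opposite direction.

Let $D$ be the closure of a large cap containing all of this. Every braid is
traced out by an isotopy of $D$ that fixes the bounding semicircle pointwise and
moves the $d_j$ by translations. We say that the final homeomorphism $f$ of such
an isotopy {\it represents} the braid. It may slide the floor along itself, but
can always be chosen to fix it. Observe that
\begin{itemize}
\item[(R1)] $\sigma_1$ has a representative supported in a disk in the interior
of $c$;
\item[(R2)] $\sigma_j$, for $j\ge3$, has a representative supported in a disk in
the interior of $D\setminus\bar c$;
\item[(R3)] $\tau$ has a representative that maps $\bar c$ onto $\bar c'$.
\end{itemize}

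\subsection{Four basic constructions.}

Each of the following is an orientable surface $S$ with a map $q:S\to D$. The
names on the left are those of [BT].
\begin{itemize}
\item[$\phi$:] the double cover of $D$ branched at the $z_j$.
\item[$\varphi^+$:] the disk $D$ with each $d_j$ replaced by a copy of
$\Sigma_{1,1}$, which $q$ maps onto $d_j$.
\item[$R\circ\gamma$:] two copies of $D\setminus\bigcup\operatorname{int}d_j$,
glued by the identity along the circles $\partial d_j$.
\item[$L\circ\varphi$:] the orientation cover of the surface $N_{n,1}$ obtained
from $D$ by replacing each $d_j$ by a M\"obius band (Szepietowski [S]).
\end{itemize}
In each case a representative $f$ has an evident lift $\tilde f:S\to S$ with
$q\tilde f=fq$. It is the identity over the semicircle, and it permutes the
inserted pieces by their given identifications. If $f$ is supported in a disk as
in (R1) or (R2), then $\tilde f$ is supported over that disk. On $\partial S$ the
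lift moves only arcs lying over the floor, so it determines a mapping class. This
defines the embedding $B_n\to\Gamma(S)$.

The surface $q^{-1}(\bar c)$ is $\Sigma_{0,2}$, $\Sigma_{2,1}$, $\Sigma_{1,2}$
and $\Sigma_{1,2}$ respectively. What matters is that it is connected. We choose
one lift of the floor of $D$ to $\partial S$ and call it the floor of $S$.

\subsection{Two doubled constructions.}

The remaining maps of [BT] are $L'\circ\phi:B_{2m}\to\Gamma_{2m,0}$ and
$R'\circ\phi:B_{2m}\to\Gamma_{2m,2}$. For the first, the surface
$\Sigma_{m-1,2}$ of $\phi$ is embedded in a closed non-orientable surface and
lifted to the orientation cover. For the second, it is embedded in
$\Sigma_{m,2}$, which is then doubled along a boundary circle. In both cases the
target surface contains two disjoint copies of $\Sigma_{m-1,2}$. A braid acts by
$\phi$ on each of them and by the identity elsewhere.

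\subsection{An auxiliary surface.}

Repeat the construction of $\varphi^+$ with $\Sigma_{2,1}$ in place of
$\Sigma_{1,1}$. This gives a surface $T=\Sigma_{2n,1}$ over $D$ and a
homomorphism $\psi:B_n\to\Gamma(T)$. For $\rho:B_n\to\Gamma(S)$ as in 2.1, glue
$T$ to $S$ along their floors, and orient $T$ to match $S$. The result is the
boundary connected sum $\hat S=S\natural T$. It again maps to $D$, and the lifts
of a representative to $S$ and to $T$ fit together. The resulting homomorphism
is the composite
\begin{equation}\label{hat}
\hat\rho:B_n\xrightarrow{(\rho,\psi)}\Gamma(S)\times\Gamma(T)
\longrightarrow\Gamma(\hat S),
\end{equation}
as one sees by using representatives that fix the floor. In both $T$ and
$\hat S$, the part lying over $\bar c$ is connected and has genus at least $4$.

\section{Factoring through an acyclic space}

A space is {\it acyclic} if its reduced integral homology vanishes.

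\begin{theorem}\label{criterion}
Let $\rho:B_n\to G$ be a homomorphism, and let $P\subset G$ be a perfect
subgroup such that
\begin{itemize}
\item[\rm(i)] $\rho(\sigma_1)\in P$;
\item[\rm(ii)] $P$ commutes elementwise with $\rho(\sigma_j)$ for $j\ge3$;
\item[\rm(iii)] $P$ commutes elementwise with $\rho(\tau)P\rho(\tau)^{-1}$, if
$n\ge4$.
\end{itemize}
Then $BB_n\to BG$ factors up to homotopy through an acyclic space.
\end{theorem}

Write $C_k(X)$ for the space of $k$-element subsets of $X$. Then $C=C_n(H)$ is a
classifying space for $B_n$. It lies in the subspace $W$ of the symmetric
product $H^n/\mathfrak S_n$ consisting of the multisets in which points above
the floor have multiplicity one, and points on the floor have multiplicity at
most two.

\begin{lemma}\label{W}
The space $W$ is contractible.
\end{lemma}

\begin{proof}
We let the points fall at unit speed, and let those that have landed drift
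apart. For a multiset $\eta=\{u_1\le\dots\le u_k\}$ on the floor and $s\ge0$, put
$$
e_s(\eta)=\{u_1+s,\ u_2+2s,\ \dots,\ u_k+ks\}.
$$
This is continuous in $(s,\eta)$, it equals $\eta$ for $s=0$, and it has no
multiple points for $s>0$.

List the points $x_j+iy_j$ of $\xi\in W$ so that $y_1\le\dots\le y_n$, and put
$y_0=0$, $y_{n+1}=\infty$. Writing $+$ also for the union of multisets, define
$\eta_0=\emptyset$ and $\eta_j=e_{y_j-y_{j-1}}(\eta_{j-1})+\{x_j\}$, and set
$$
\xi_t=e_{t-y_k}(\eta_k)+\{\,x_j+i(y_j-t)\mid j>k\,\}
\qquad\text{for } y_k\le t\le y_{k+1}.
$$
Since $e_0$ is the identity, this depends neither on the order in which points
of equal height are listed nor on the choice of $k$. Hence $\xi_t$ is continuous
in $(\xi,t)$, and it equals $\xi$ at $t=0$.

For $t>0$ choose $k$ with $y_k<t\le y_{k+1}$. The first summand lies on the floor
and has no multiple points. The second has none either, being a translate of a
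part of $\xi$ above the floor. So $\xi_t\in W$. At time $t=y_n+1$ we have arrived
in the convex set $\{u_1<\dots<u_n\}$ of configurations on the floor.
\end{proof}

We shall replace each double point in $W$ by a copy of the following complex $A$.
It has one vertex and an edge $a_u$ for each $u\in P$. For each $u$, choose a
product $w_u$ of commutators of words in the edges whose value in $P$ is $u$, and
attach a $2$-cell along $a_uw_u^{-1}$. The cellular boundary map from $2$-cells
to edges is an isomorphism, so $A$ is acyclic. There is a homomorphism
$$
\theta:\pi_1A\longrightarrow P,\qquad a_u\longmapsto u.
$$
Using (i), let $S^1\subset A$ be the circle formed by the edge
$a_{\rho(\sigma_1)}$. Identify it with $\bR P^1$, and let
$\delta:C_2(H)\to S^1\subset A$ send two points to the direction of the line
through them. We normalise so that $\{z_1,z_2\}$ goes to the vertex and the half
twist $\sigma_1$ goes to the loop $a_{\rho(\sigma_1)}$.

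Let $Q$ be the principal $G$-bundle on $C$ with monodromy $\rho$. As $G$ is
discrete, we treat such bundles as local systems. Thus a loop at $\xi$ has a
monodromy in the group $\Aut(Q_\xi)$ of $G$-maps of the fibre, and
$\Aut(Q_{\xi_0})=G$. Let $Z$ be the space of pairs $(b,\xi)$, where $b$ is a cap
and $\xi\in C$ has two points in $b$ and all others outside $\bar b$.

\begin{lemma}\label{theta}
For $(b,\xi)\in Z$ there are homomorphisms
$$
\theta_{b,\xi}:\pi_1\big(A,\delta(\xi\cap b)\big)\longrightarrow\Aut(Q_\xi),
$$
compatible with transport along paths in $Z$, such that
\begin{itemize}
\item[\rm(1)] the loop $S^1$ goes to the monodromy of the half twist of the two
points in $b$;
\item[\rm(2)] if $\bar b\cap\bar b'=\emptyset$, the images of $\theta_{b,\xi}$
and $\theta_{b',\xi}$ commute.
\end{itemize}
\end{lemma}

\begin{proof}
The maps $z\mapsto\lambda z+\mu$ with $\lambda>0$, $\mu\in\bR$ act simply
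transitively on caps, so
$$
Z\cong\bR_{>0}\times\bR\times C_2(c)\times C_{n-2}(H\setminus\bar c).
$$
Hence $Z$ is connected, and its fundamental group at $(c,\xi_0)$ is generated by
$\sigma_1,\sigma_3,\dots,\sigma_{n-1}$. The sources and the targets of the
$\theta_{b,\xi}$ form two local systems of groups on $Z$. At the base point take
$\theta_{c,\xi_0}=\theta$. The loop $\sigma_1$ acts on the source by conjugation
with $a_{\rho(\sigma_1)}$, and on the target by conjugation with its image
$\rho(\sigma_1)$. For $j\geq3$ the loop $\sigma_j$ acts trivially on the source
and, by (ii), on the image of $\theta$. So $\theta$ is equivariant and extends to
a map of local systems. Property (1) holds at the base point, hence everywhere.

The space of triples $(b,b',\xi)$ as in (2), with $b$ to the left of $b'$, is
connected: it fibres over the convex set of such pairs $(b,b')$ with connected
fibres. So it suffices to check (2) at $(c,c',\xi_0)$. The motion that defines
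$\tau$ is a path in $Z$ from $(c,\xi_0)$ to $(c',\xi_0)$. Therefore the image of
$\theta_{c',\xi_0}$ lies in $\rho(\tau)P\rho(\tau)^{-1}$, and (iii) applies.
\end{proof}

We use the nerve lemma in the following form [DI, \S4]. Suppose that every
finite intersection of members of an open cover of $X$ is a union of members.
Then the homotopy colimit of the members, ordered by inclusion, maps to $X$ by a
weak equivalence.

\begin{proof}[Proof of Theorem \ref{criterion}]
{\it A cover of $W$.}
A {\it box} of weight one is the intersection of $H$ with an open round disk
centred in $H$. A box of weight two is a cap. A {\it pattern} $\alpha$ is a set
of boxes with disjoint closures and total weight $n$. Let $U_\alpha\subset W$ be
the open set of multisets having in each box as many points as its weight, and
let $C_\alpha=U_\alpha\cap C$. Write $\alpha\le\alpha'$ if every box of $\alpha$
lies in a box of $\alpha'$ and the weights add up in each box of $\alpha'$. This
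is equivalent to $U_\alpha\subset U_{\alpha'}$, and also to
$C_\alpha\subset C_{\alpha'}$. Call the resulting poset $\cI$.

Small boxes around the points of a multiset, weighted by multiplicity, show that
the $U_\alpha$ form a basis of $W$. By the nerve lemma,
$$
\hocolim_{\cI}U_\alpha\simeq W,\qquad \hocolim_{\cI}C_\alpha\simeq C .
$$
Each $U_\alpha$ is contractible: shrink every box radially to its centre, which
for a cap is an allowed double point. By Lemma \ref{W}, the nerve $|\cI|$ is
therefore contractible.

\smallskip
{\it The acyclic space.}
For a box of weight one put $F(b)=b$. For a box of weight two let $F(b)$ be the
mapping cylinder of $\delta:C_2(b)\to A$. Then
$F_\alpha=\prod_{b\in\alpha}F(b)$ contains $C_\alpha$, and it is acyclic because
it is homotopy equivalent to a power of $A$. If $\alpha\le\alpha'$, a box $b'$ of
$\alpha'$ contains either one box $b$ of $\alpha$ of the same weight, or two
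boxes $b_1,b_2$ of weight one. The inclusions
$$
F(b)\subset F(b'),\qquad b_1\times b_2\subset C_2(b')\subset F(b')
$$
make $F_\alpha$ a functor on $\cI$ with subfunctor $C_\alpha$. Put
$E=\hocolim_{\cI}F_\alpha$. The projection $E\to|\cI|$ is a homology isomorphism,
so $E$ is acyclic. It remains to extend $Q$ from $\hocolim C_\alpha\simeq C$ to
$E$, since the classifying map of an extension is the required factorisation.

\smallskip
{\it The extension.}
Let $\xi\in C_\alpha$. Then $\pi_1(F_\alpha,\xi)$ is the product of the groups
$\pi_1(A,\delta(\xi\cap b))$ over the boxes $b\in\alpha$ of weight two, and
$\pi_1(C_\alpha,\xi)$ is generated by the half twists in these boxes. By
Lemma \ref{theta}(2), the $\theta_{b,\xi}$ combine to a homomorphism
$\pi_1(F_\alpha,\xi)\to\Aut(Q_\xi)$. By (1), it extends the monodromy of
$Q|C_\alpha$. It is thus the monodromy of an extension $Q_\alpha$ of $Q|C_\alpha$
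to $F_\alpha$. Since $F_\alpha$ and $C_\alpha$ are connected, $Q_\alpha$ is
unique up to a unique isomorphism that is the identity over $C_\alpha$. By
compatibility with transport, it does not depend on $\xi$.

Let $\alpha\le\alpha'$, let $\xi\in C_\alpha$, and let $b\subset b'$ be boxes of
weight two in $\alpha$ and $\alpha'$. Enlarging $b$ to $b'$ is a path in $Z$
along which $\xi$ and $\delta$ are constant, so
$\theta_{b,\xi}=\theta_{b',\xi}$. Hence the restriction of $Q_{\alpha'}$ to
$F_\alpha$ has the monodromy that defines $Q_\alpha$, and is canonically
isomorphic to it. By uniqueness these isomorphisms are compatible with
composition in $\cI$. So the $Q_\alpha$ glue to a bundle on $E$ extending $Q$.
\end{proof}

\section{The maps in stable homology}

We need two facts about mapping class groups.
\begin{itemize}
\item[(P)] $\Gamma_{g,s}$ is perfect for $g\ge3$; see [P] and [FM, \S5.1].
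\item[(H)] For $s\geq1$, gluing a pair of pants to two boundary circles induces
a map $H_k(\Gamma_{g,s+1};\bZ)\to H_k(\Gamma_{g+1,s};\bZ)$ that is bijective for
$3k\le2g-2$ and surjective for $3k\le2g+1$. This is Harer's theorem [H] with the
range of [Bo] and [RW].
\end{itemize}
For a perfect group $G$, the plus construction $BG\subset BG^+$ is a homology
equivalence into a simply connected complex. Obstruction theory gives:
\begin{itemize}
\item[(O)] If $(Y',Y)$ is a CW pair with $H_*(Y',Y;\bZ)=0$, every map from $Y$ to
a simply connected space extends over $Y'$. In particular, every map from an
acyclic complex to a simply connected space is null-homotopic.
\end{itemize}

Let $\rho:B_n\to\Gamma(\Sigma)$ be one of the six embeddings. It is a product of
basic constructions on $r\le2$ disjoint subsurfaces $S_j\subset\Sigma$. If the
floor of $S_j$ does not lie in $\partial\Sigma$, remove from $\Sigma$ an open
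disk adjacent to that floor and outside the subsurfaces. This gives a surface
$\Sigma'$ of the same genus, equal to $\Sigma$ for the four basic maps, and
$\rho$ factors through a map $\rho':B_n\to\Gamma(\Sigma')$ defined in the same
way. Let $\hat\Sigma$ be $\Sigma'$ with a copy of $T$ glued to the floor of each
$S_j$. Thus $\hat\Sigma$ is the stabilisation of $\Sigma'$ by $2rn$ handles.

\begin{theorem}\label{main}
Let $\rho:B_n\to\Gamma(\Sigma)$ be one of $\phi$, $\varphi^+$, $R\circ\gamma$,
$L\circ\varphi$, $L'\circ\phi$, $R'\circ\phi$, and let $g$ be the genus of
$\Sigma$.
\begin{itemize}
\item[\rm(a)] The composite $BB_n\to B\Gamma(\Sigma')\to B\Gamma(\hat\Sigma)^+$
is null-homotopic. Hence $BB_n\to B\Gamma(\hat\Sigma)$ is zero in all degrees in
every reduced generalised homology theory.
\item[\rm(b)] If $h_*$ is a connective homology theory, then
$\rho_*:\tilde h_k(BB_n)\to\tilde h_k(B\Gamma(\Sigma))$ is zero in the stable
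range $k\le2(g-1)/3$.
\end{itemize}
\end{theorem}

\begin{proof}
First let $\rho:B_n\to\Gamma(S)$ be a basic construction. We claim that Theorem
\ref{criterion} applies to the maps $\psi$ and $\hat\rho$ of 2.3. In either case
let $P$ consist of the mapping classes supported over $\bar c$. It is a quotient
of the mapping class group of a connected surface of genus at least $4$, so it is
perfect by (P). Condition (i) holds by (R1). Condition (ii) holds by (R2), since
homeomorphisms with disjoint supports commute. By (R3), the conjugate of $P$ by
the image of $\tau$ is supported over $\bar c'$, which gives (iii). By Theorem
\ref{criterion} and (O), both
$$
\psi:BB_n\to B\Gamma(T)^+\qquad\text{and}\qquad
\hat\rho:BB_n\to B\Gamma(\hat S)^+
$$
are null-homotopic.

Now we cancel $\psi$. By (O), the gluing map in \eqref{hat} extends to
$$
\mu:B\Gamma(S)\times B\Gamma(T)^+\longrightarrow B\Gamma(\hat S)^+ ,
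$$
and
$$
\mu\circ(\rho,*)\ \simeq\ \mu\circ(\rho,\psi)\ =\ \hat\rho\ \simeq\ *.
$$
The left-hand side is $\rho$ followed by stabilisation. This proves (a) for
$r=1$. For $r=2$, the map in (a) factors by (O) through
$B\Gamma(\hat S_1)^+\times B\Gamma(\hat S_2)^+$, and we have just shown that both
components are null-homotopic.

For (b) it is enough to show that $B\Gamma(\Sigma')\to B\Gamma(\hat\Sigma)$ is
injective on $h_k$ for $3k\le2g-2$. Then $\rho'_*$ vanishes by (a), and so does
$\rho_*$. Each handle is attached in two steps,
$$
\Gamma_{g',s}\longrightarrow\Gamma_{g',s+1}\longrightarrow\Gamma_{g'+1,s},
\qquad g'\ge g,\quad s\ge1 .
$$
The first map has a left inverse, given by gluing a disk to one of the new
boundary circles. By (H), the reduced integral homology of the mapping cone of
the second vanishes in degrees $j$ with $3j\le2g+1$. By the Atiyah--Hirzebruch
spectral sequence, so does its reduced $h$-homology. Taking $j=k+1$ gives the
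injectivity.
\end{proof}

\noindent
{\bf Remark.} If the coefficients of $h_*$ vanish below degree $-m$, the same
proof gives (b) with the range lowered by $m$. For a theory that is not bounded
below, (H) provides no finite stable range, and the stable statement is (a). The
proof in [BT] gives a null-homotopy in the limit of infinite genus, whereas (a)
needs only $2rn$ extra handles. For $\psi$, no stabilisation is needed at all.

\section{The non-orientable case}

Let $\cN_{g,1}$ be the mapping class group of $N_{g,1}$, and let
$\varphi:B_g\to\cN_{g,1}$ be the embedding that permutes the M\"obius bands, as
in 2.1. The next theorem is proved in [BT] for $g\ge7$ and $0<k\le g/3$.

We use two classical results. By Fuks [F], the ring $H^*(B_g;\bF_2)$ is generated
by the Stiefel--Whitney classes of the permutation representation. By Cohen
[CLM, Part III], for $\bF=\bQ$ or $\bF=\bF_p$ with $p$ odd, juxtaposition makes
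$\bigoplus_mH_*(B_m;\bF)$ a graded commutative algebra generated by
$$
x\in H_0(B_1),\qquad y_0\in H_1(B_2),
$$
together, when $\bF=\bF_p$, with classes $y_i\in H_{2p^i-1}(B_{2p^i})$ and their
Bocksteins $\beta y_i$ for $i\ge1$.

\begin{theorem}
The map $\varphi_*:H_k(B_g;\bF)\to H_k(\cN_{g,1};\bF)$ is injective for all $k$
if $\bF=\bF_2$. It is zero for $0<k<g/2$ if $\bF=\bQ$ or $\bF=\bF_p$ with $p$
odd.
\end{theorem}

\begin{proof}
The cores of the M\"obius bands form a basis of $H_1(N_{g,1};\bR)$, and braids
permute them. So the permutation representation of $B_g$ extends to $\cN_{g,1}$.
By Fuks' theorem $\varphi^*$ is surjective mod $2$, and dually $\varphi_*$ is
injective.

Now let $\bF$ be $\bQ$ or $\bF_p$ with $p$ odd. Let $y\in H_*(B_m;\bF)$ be a
generator of positive degree, and let $\iota$ be the automorphism of $B_m$
induced by reflection in a vertical line. We claim that $\iota_*y=-y$. The
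Fox--Neuwirth decomposition [FN] of $C_m(\bR^2)$ has cells of codimension at most
$m-1$. Only one has codimension $m-1$, namely the set $V$ of configurations lying
on a vertical line. So $H^{m-1}(B_m;\bF)$ is generated by the class dual to $V$.
The reflection preserves $V$ and the order of the points by height, and it
negates the $m-1$ normal coordinates, which are differences of real parts. It
therefore acts on $H^{m-1}$, and on $H_{m-1}$, by $(-1)^{m-1}$. As $m$ is even,
the claim follows for the $y_i$, and by naturality for the $\beta y_i$.

Arrange the M\"obius bands symmetrically, and extend the reflection over each of
them by the same homeomorphism. We obtain a homeomorphism of $N_{m,1}$ that
reverses the boundary and conjugates $\varphi$ to $\varphi\circ\iota$. The
complement of $N_{m,1}$ in $N_{m+1,1}$ is a M\"obius band with a hole. Sliding
the hole once around the core reverses its boundary and fixes the outer one. So
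our homeomorphism extends to an element of $\cN_{m+1,1}$. Inner automorphisms act
trivially on homology, and thus in $H_*(\cN_{m+1,1};\bF)$ we have
$$
\varphi_*(yx)=\varphi_*\big((\iota_*y)x\big)=-\varphi_*(yx),
\qquad\text{so}\qquad\varphi_*(yx)=0 .
$$

Finally, a generator of degree $d>0$ uses at most $2d$ strands. For $0<2k<g$,
every monomial in $H_k(B_g;\bF)$ is therefore divisible by $yx$ for some such
$y$. Since $\varphi$ takes juxtaposition to boundary connected sum, the monomial
maps to zero.
\end{proof}

\begin{thebibliography}{CLM}
\small

\bibitem[BT]{BT} C.-F. B\"odigheimer, U. Tillmann, {\it Embeddings of braid
groups into mapping class groups and their homology}, in: Configuration Spaces,
CRM Series 14, Ed. Norm., Pisa (2012), 173--191; arXiv:1204.4310.

\bibitem[Bo]{Bo} S. Boldsen, {\it Improved homological stability for the mapping
class group with integral or twisted coefficients}, Math. Z. 270 (2012),
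297--329.

\bibitem[CL]{CL} S. Chettih, D. L\"utgehetmann, {\it The homology of
configuration spaces of trees with loops}, Algebr. Geom. Topol. 18 (2018),
2443--2469.

\bibitem[C]{C} F. R. Cohen, {\it Homology of mapping class groups for surfaces of
low genus}, Contemp. Math. 58, Part II (1987), 21--30.

\bibitem[CLM]{CLM} F. R. Cohen, T. Lada, J. P. May, {\it The homology of iterated
loop spaces}, Lecture Notes in Math. 533, Springer (1976).

\bibitem[DI]{DI} D. Dugger, D. Isaksen, {\it Topological hypercovers and
$\mathbb A^1$-realizations}, Math. Z. 246 (2004), 667--689; arXiv:math/0111287.

\bibitem[FM]{FM} B. Farb, D. Margalit, {\it A primer on mapping class groups},
Princeton University Press (2012).

\bibitem[FN]{FN} R. Fox, L. Neuwirth, {\it The braid groups}, Math. Scand. 10
(1962), 119--126.

\bibitem[F]{F} D. B. Fuks, {\it Cohomologies of the braid group mod 2}, Funct.
Anal. Appl. 4 (1970), 143--151.

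\bibitem[GS]{GS} P. Greenberg, V. Sergiescu, {\it An acyclic extension of the
braid group}, Comment. Math. Helv. 66 (1991), 109--138.

\bibitem[H]{H} J. Harer, {\it Stability of the homology of the mapping class
groups of orientable surfaces}, Ann. of Math. 121 (1985), 215--249.

\bibitem[JS]{JS} C.-S. Jeong, Y. Song, {\it Pillar switchings and acyclic
embedding in mapping class group}, arXiv:1202.3222.

\bibitem[KS]{KS} B. C. Kim, Y. Song, {\it Configuration space, moduli space and
3-fold covering space}, arXiv:1802.00594.

\bibitem[KM]{KM} A. Kupers, J. Miller, {\it $E_n$-cell attachments and a
local-to-global principle for homological stability}, Math. Ann. 370 (2018),
209--269.

\bibitem[P]{P} J. Powell, {\it Two theorems on the mapping class group of a
surface}, Proc. Amer. Math. Soc. 68 (1978), 347--350.

\bibitem[RW]{RW} O. Randal-Williams, {\it Resolutions of moduli spaces and
homological stability}, J. Eur. Math. Soc. 18 (2016), 1--81.

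\bibitem[SeT]{SeT} G. Segal, U. Tillmann, {\it Mapping configuration spaces to
moduli spaces}, Adv. Stud. Pure Math. 52 (2008), 469--477.

\bibitem[So]{So} Y. Song, {\it The braidings in the mapping class groups of
surfaces}, arXiv:1205.1606.

\bibitem[SoT]{SoT} Y. Song, U. Tillmann, {\it Braids, mapping class groups, and
categorical delooping}, Math. Ann. 339 (2007), 377--393.

\bibitem[S]{S} B. Szepietowski, {\it Embedding the braid group in mapping class
groups}, Publ. Mat. 54 (2010), 359--368.

\bibitem[V]{V} V. A. Vassiliev, {\it Complements of discriminants of smooth maps:
topology and applications}, Amer. Math. Soc. (1994).

\end{thebibliography}

\end{document}
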